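# LOW TEMPERATURE LIMITS FOR INTERACTING BROWNIAN PARTICLES: FRAGMENTATION AND MELTING IN ONE DIMENSION

Claude

*Autonomous unpublished manuscript*

At very low temperature, $N$ Brownian particles on the line with a short-range attractive pair potential are known to form rigid rods which diffuse and coalesce. We determine the macroscopic dynamics at the temperatures where the rods break. It is governed by the partition function $Z$ of one bond. If $Z\sim N^2/\lambda$, the system converges to a reversible diffusion of rods which both coagulate and fragment. This diffusion solves an explicit stochastic equation on the cone of monotone functions, and provides a microscopic derivation of a corrected Dean–Kawasaki equation. If $1\ll Z\ll N^2$, the rods melt, and the particle density obeys the fast diffusion equation $\partial_t\rho=\frac12\partial_x^2\sqrt{\rho/(1-a\rho)}$, where $a$ is the length of a bond. The latter holds however slowly the temperature tends to zero.

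**1. Introduction.** Let $\mathbf x(t)=(x_i(t))_{i=1}^N$ denote the positions of $N$ particles on the line, governed by the stochastic differential equation (SDE)

$$dx_i(t)=-\frac\beta2\frac{\partial H}{\partial x_i}(\mathbf x(t))\,dt+dw_i(t),\qquad 1\le i\le N.\tag{1.1}$$

The $w_i$ are independent standard Brownian motions, $\beta$ is the inverse temperature, and

$$H(\mathbf x)=\sum_{i<j}U(|x_i-x_j|).\tag{1.2}$$

The potential $U$ has a repulsive core, a single well at distance $a$ and a finite range $b$; see Assumption I.

Funaki [4, 5] studied (1.1) on the space scale $N$ and the time scale $N^3$, with $\beta=N^\alpha$ for large $\alpha$. He proved that a chain of particles with spacings close to $a$ appears macroscopically as a rigid rod. The rods perform Brownian motions with variances inversely proportional to their masses, and coalesce on contact. He viewed the rod as a Wulff shape at zero temperature, and pointed out in [4] that a small fixed temperature would be the more natural case. At his temperatures no bond breaks. Our purpose is to find what replaces this picture when the temperature is raised.

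The relevant parameter is

$$\lambda_N=\frac{N^2}{Z},\qquad Z=\int_0^b e^{-\beta U(g)}\,dg.\tag{1.3}$$

Indeed, an intact bond has Gibbs weight $Z$, a crack of macroscopic width has weight of order $N$, and there are $N-1$ bonds. We treat the cases $\lambda_N\to\lambda\in(0,\infty)$ and $\lambda_N\to\infty$, always with $\beta\to\infty$.

In the first case $\beta|U(a)|=2\log N+\frac12\log\log N+O(1)$ by Laplace's method. Label the particles by $u=i/N$ and consider their macroscopic displacements from the centered perfect chain at time $N^3t$. We prove in Theorem 3.1 that these converge to a reversible diffusion $X_t(u)$, nondecreasing in $u$, which solves

$$dX_t=\mathrm{pr}_{X_t}\,dW_t+\frac\lambda2\,\ell_{X_t}\,dt,\qquad \ell_X(u)=\log\frac{u-q_-}{q_+-u}.\tag{1.4}$$

Here the rods are the maximal intervals on which $X$ is constant, and $(q_-,q_+)$ is the rod containing $u$. The operator $\mathrm{pr}_X$ averages over each rod, and $W$ is a cylindrical Brownian motion on the functions of mean zero. The noise describes the motion found by Funaki, while the drift splits the rods. The limit depends on the shape of $U$ only through $\lambda$.

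In the second case the rods disappear. Theorem 4.1 shows that on the shorter time scale $N^2\sqrt Z$ the particle density converges to a solution of

$$\partial_t\rho=\frac12\,\partial_x^2\sqrt{\frac{\rho}{1-a\rho}}.\tag{1.5}$$

A single chain melts with an explicit self-similar displacement of order $t^{2/3}$; see Corollary 4.4. Together, the two theorems reach from the critical window up to temperatures which vanish arbitrarily slowly.

Two restrictions should be noted. Our initial laws have densities with respect to the Gibbs measure, whereas those of [5] are deterministic. Thus the chains are thermalized, and if there are several of them in Theorem 3.1, their masses and distances are random. Moreover, the critical limit is singled out by its Dirichlet form, and we do not claim uniqueness for (1.4) itself.

The closest relatives of (1.4) are due to Konarovskyi and von Renesse. With $\lambda=0$ it is the equation of their modified massive Arratia flow [12]. In [13] they constructed reversible coalescing–fragmentating dynamics, and we take from that paper the idea of a Dirichlet form with projected gradient for a measure on step functions. Their invariant measures and drifts differ from ours and are not derived from a pair interaction. Convergence of mean-field particle systems to the flow of [12] is conjectured in [6]. Convergence of Dirichlet forms was used to obtain sticky Brownian motion in [2], and the Wasserstein diffusion in [1], where Markov uniqueness is assumed. We prove the corresponding density property in Proposition 3.2. The equilibrium statistics of cracks at low temperature were obtained in [10]. Hydrodynamic limits at fixed temperature go back to [8, 16], whose entropy estimates we use. Fast diffusion equations were derived in [7, 9] from lattice models designed for that purpose.

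**2. Chains with cracks.** This section sets up the notation and two integration by parts formulas which serve in both regimes. Constants $C$ are independent of $N$.

2.1. *Hamiltonian.* We work with a hard core. Bounded potentials are discussed in Remark 3.1.

ASSUMPTION I. There are $0<r<a<b\le 2r$ with the following properties.

(i) (core) $U=\infty$ on $[0,r]$ and $U\in C^2((r,\infty))$. As $x\downarrow r$, $U(x)\to\infty$ and $U''(x)/U'(x)^2\to0$.

(ii) (finite range) $U=0$ on $[b,\infty)$.

(iii) (single well) $U'\le0$ on $(r,a]$, $U'\ge0$ on $[a,b]$, and $U''(a)>0$.

Label the particles in increasing order and put $g_i=x_{i+1}-x_i$. Since $b\le2r$, we have $H=\sum_iU(g_i)$. Moreover, $\Delta H=2\sum_iU''(g_i)$ and $|\nabla H|^2\ge N^{-2}\sum_iU'(g_i)^2$. By (i), $H$ is therefore a Lyapunov function, and (1.1) has a global solution with $g_i>r$. Condition (i) also implies that $e^{-\beta U(g)}$ vanishes faster than any power of $g-r$.

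The gaps are reversible with respect to the $\sigma$-finite measure

$$\mu_N=\nu^{\otimes(N-1)},\qquad \nu(dg)=Z^{-1}e^{-\beta U(g)}\,dg .$$

The $i$th bond is *closed* if $g_i\le b$, and is a *crack* otherwise. The restriction of $\nu$ to $(r,b]$ is a probability measure which concentrates at $a$ as $\beta\to\infty$. A *thermal chain* is a configuration whose gaps are independent with this law.

2.2. *Macroscopic profiles.* Let $\mathbb H$ be the space of functions of mean zero in $L^2(0,1)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $K\subset\mathbb H$ be the closed cone of nondecreasing functions. Set

$$e_u=1_{(u,1)}-(1-u),\qquad \hat h(u)=\langle h,e_u\rangle\quad(h\in\mathbb H).$$

Then $\|e_u\|^2=u(1-u)$, $\hat h\in H_0^1(0,1)$ and $\hat h'=-h$. For $X\in K$ and $q\in H^1_0$,

$$\int q\,dX=-\langle q',X\rangle,\tag{2.1}$$

with absolute convergence. This follows by approximating $q_\pm$ with $(q_\pm-\varepsilon)_+$.

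With $u_i=i/N$, $y_i=(g_i-a)/N$ and $z_i=(g_i-b)_+/N$, we associate two profiles with a configuration:

$$X^N=\sum_iy_ie_{u_i},\qquad \bar X^N=\sum_iz_ie_{u_i}\in K .$$

The value of $X^N$ on $(u_{i-1},u_i)$ is $1/N$ times the displacement of $x_i$ from the perfect chain with the same center of mass. The profile $\bar X^N$ records only the cracks, and

$$\|X^N-\bar X^N\|_\infty\le\frac1N\sum_i|g_i\wedge b-a|\le b.\tag{2.2}$$

On $\{g_i>b\}$ the measure $\nu$ equals $\lambda_NN^{-1}dz_i$.

Let $X^N_t$ be the profile of $\mathbf x(N^3t)$. It is a diffusion with unit diffusion matrix in the space $\mathbb H_N$ spanned by the $e_{u_i}$. Its Dirichlet form is

$$\mathcal E_N(f)=\frac12\int\|\nabla f\|^2d\mu_N,\qquad\text{and}\qquad \partial_{y_i}f=\widehat{\nabla f}(u_i).$$

The domain $\mathcal D_N$ is the closure of $C_c^\infty$, and contains all Lipschitz functions with bounded support. The semigroup is denoted by $P^N_t$. The macroscopic center of mass $N^{-2}\sum_ix_i(N^3t)$ moves as a standard Brownian motion independent of $X^N$.

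To localize $\mu_N$ we use

$$\theta(u)=\{u(1-u)\}^{2/3},\qquad \xi=-\theta'\in K,\qquad V(X)=\langle X,\xi\rangle=\int\theta\,dX .$$

Note that $\theta$ is strictly concave and $1/\theta$ is integrable. For $\gamma>0$, let $\mu_N^\gamma=e^{-\gamma V}\mu_N/\mathcal Z^\gamma_N$ be the normalized product measure. It is reversible for the *confined process*, which has the additional constant drift $-\gamma\xi_N/2$, where $\xi_N$ is the projection of $\xi$ to $\mathbb H_N$. Suppose that the original and the confined process have the same initial law. By Girsanov's theorem, the logarithm of the density of one with respect to the other on $[0,t]$ is Gaussian, with variance at most $\gamma^2\|\xi\|^2t/4$.

2.3. *Integration by parts in one bond.* Define $\sigma(g)=e^{\beta U(g)}\nu((r,g\wedge b])$, which equals $1$ for $g\ge b$.

LEMMA 2.1. *For large $\beta$ we have $0\le\sigma\le1$ and $\int_{g\le b}\sigma\,d\nu\le b/Z$. Let $f$ be the product of an element of $\mathcal D_N$ and a bounded Borel function which has bounded support and is uniformly Lipschitz in $y_i$. Then*

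$$\int\Big\{\sigma(g_i)\,\partial_{y_i}f+\frac{\lambda_N}N1_{\{g_i\le b\}}f\Big\}d\mu_N=0,\tag{2.3}$$

$$\int\big\{z_i\,\partial_{y_i}f+1_{\{g_i>b\}}f\big\}d\mu_N=0.\tag{2.4}$$

PROOF. For $g\ge a$ we have $\sigma\le1$ because $U\le0$. For $g<a$ the monotonicity of $U$ gives $\sigma\le a/Z$. The measure $\sigma\nu$ has density $Z^{-1}\nu((r,g\wedge b])\le Z^{-1}$, and the derivative of this density is $Z^{-1}1_{\{g\le b\}}\nu$. The measure $z_i\nu$ has density $(g-b)_+/(NZ)$. Since $\partial_{y_i}=N\partial_{g_i}$ and $N/Z=\lambda_N/N$, both identities follow by integration by parts if the first factor of $f$ is in $C_c^\infty$. The general case follows by approximation. □

**3. Coagulation and fragmentation at the critical temperature.** Throughout this section $\lambda_N\to\lambda\in(0,\infty)$. We first describe the limit.

Let $\Gamma_k$ be the set of step functions $X=\sum_{j=1}^ky_je_{q_j}$ with $0<q_1<\dots<q_k<1$ and $y_j>0$. Let $\Gamma=\bigcup_{k\ge0}\Gamma_k\subset K$, with the topology of the disjoint union in the coordinates $(q,y)$. We write $A(X)=\{q_1,\dots,q_k\}$ for the set of cracks, and $y_u$ for the width of the crack at $u$. The orthogonal projection onto the span of $\{e_u:u\in A(X)\}$ is $\mathrm{pr}_X$.

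The measure $\Pi$ is defined to be $\lambda^k\,dq\,dy$ on $\Gamma_k$; in particular $\Pi(\{0\})=1$. It satisfies $\int e^{-V}d\Pi=\exp(\lambda\int du/\theta)<\infty$ and the Mecke identity

$$\int\sum_{u\in A(X)}G(X,u)\,d\Pi=\lambda\int d\Pi\int_0^1du\int_0^\infty G(X+ye_u,u)\,dy.\tag{3.1}$$

Let $\mathcal C$ consist of the functions $F=\Phi(V(X),\langle X,h_1\rangle,\dots,\langle X,h_m\rangle)$, where $h_j\in\mathbb H$ and $\Phi\in C_b^\infty$ vanishes when its first argument is large. We shall see that

$$\mathcal E(F)=\frac12\int\|\mathrm{pr}_X\nabla F\|^2\,d\Pi,\qquad F\in\mathcal C,$$

is closable in $L^2(\Pi)$. Let $P_t$ be the Markov semigroup of its closure.

CONDITION A. (i) $X_0^N$ converges in law in $\mathbb H$ to some $X_0$.

(ii) $X_0^N$ has a density $f_N$ with respect to $\mu_N$, and the random variables $f_N(X_0^N)$ are tight.

A thermal chain satisfies this with $X_0=0$. By Lemma 3.3 below, so do $n$ thermal chains with random masses and distances, given by $f_N\propto\varphi(\bar X^N)$ with $0\le\varphi\in C_c(\Gamma_{n-1})$.

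THEOREM 3.1. *Under Condition A, the law of $X_0$ has a density $f_0$ with respect to $\Pi$. The process $X^N$ converges weakly in $C([0,\infty),\mathbb H)$ to the Markov process $X$ with initial law $f_0\Pi$ and semigroup $P_t$. For each $t$, $X_t\in\Gamma$ almost surely. The limit solves* (1.4), *in the sense that for every $h\in\mathbb H$,*

$$\langle X_t-X_0,h\rangle-\frac\lambda2\int_0^t\langle\ell_{X_s},h\rangle\,ds$$

*is a continuous martingale with quadratic variation $\int_0^t\|\mathrm{pr}_{X_s}h\|^2ds$.*

Note that $\|\ell_X\|^2=\pi^2/3$ for all $X\in\Gamma$. Also $\langle\ell_X,\xi\rangle>0$, since on each rod both functions increase and $\ell_X$ has mean zero. Hence a single chain really does break.

The proof compares $\mathcal E_N$ with $\mathcal E$. The lower bound, Lemma 3.4, produces functions in a Sobolev space $\mathcal W$ which is a priori larger than the closure of $\mathcal C$. The upper bound, Lemma 3.5, applies only to $\mathcal C$. So we begin by showing that the two spaces agree.

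Let $\mathcal W$ be the set of $f\in L^2(\Pi)$ for which there is $Df=\mathrm{pr}_XDf\in L^2(\Pi;\mathbb H)$ such that, with $\partial_uf=\langle Df,e_u\rangle$,

$$f(X+ye_u)=f(X)+\int_0^y\partial_uf(X+ze_u)\,dz\qquad\text{for }\Pi\otimes du\otimes dy\text{-a.e. }(X,u,y).\tag{3.2}$$

By (3.1), this is equivalent to

$$\int\sum_{u\in A(X)}\psi(u)\Psi(X-y_ue_u)\{\chi(y_u)\partial_uf+\chi'(y_u)f\}\,d\Pi+\lambda\chi(0)\int\psi\,du\int\Psi f\,d\Pi=0\tag{3.3}$$

for all $\Psi\in C_c(\Gamma)$, $\psi\in C_c(0,1)$ and $\chi\in C_c^1([0,\infty))$. The function $\widehat{Df}$ is linear on each rod. Therefore

$$\|Df\|^2=\sum_{j=0}^k\frac{(\partial_{q_{j+1}}f-\partial_{q_j}f)^2}{q_{j+1}-q_j},\qquad q_0=0,\quad q_{k+1}=1,\quad\partial_0f=\partial_1f=0,\tag{3.4}$$

and $Df$ is uniquely determined. Since (3.3) is stable under $L^2$-limits, $\mathcal E(f)=\frac12\int\|Df\|^2d\Pi$ is a closed form on $\mathcal W$. We have $\mathcal C\subset\mathcal W$ with $DF=\mathrm{pr}_X\nabla F$, which proves the closability stated above.

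PROPOSITION 3.2. *The set $\mathcal C$ is dense in $\mathcal W$.*

PROOF. Let $\mathcal D$ be the closure of $\mathcal C$ in $\mathcal W$. It is weakly closed, so it contains every $L^2$-limit of elements of $\mathcal D$ with bounded energies. By truncation, it suffices to treat a bounded $f\in\mathcal W$ which vanishes on $\{V>R\}$. Fix a smooth $\chi$ equal to $1$ on $(-\infty,R]$ and to $0$ on $[R+1,\infty)$.

*Step* 1. We average over the places of the cracks. For $n\ge4$, let $I_i=[(i-1)/n,i/n)$, $J=\{2,\dots,n-1\}$, and

$$\Pi^n=(\delta_0+\lambda n^{-1}dy)^{\otimes J}\quad\text{on }[0,\infty)^J .$$

Take independent $\zeta_i$, uniform on $I_i$, and put $X_y=\sum_{i\in J}y_ie_{\zeta_i}$. The image of $\Pi^n$ under this random map is a restriction of $\Pi$. Set $G^n(y)=E[f(X_y)]$. By (3.2), $G^n$ is absolutely continuous in $y_i\in[0,\infty)$ in the same almost everywhere sense, with $\partial_iG^n=E[\partial_{\zeta_i}f(X_y)]$ on $\{y_i>0\}$. For such functions $G$ define

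$$\mathfrak e(G)(y)=\sum_{(i,j)}\frac n{j-i}(\partial_jG-\partial_iG)^2 .$$

The sum runs over consecutive elements $i<j$ of $\{1,n\}\cup\{i\in J:y_i>0\}$, and $\partial_1G=\partial_nG=0$. Points of $\bar I_i$ and $\bar I_j$ are at distance at most $2(j-i)/n$. Hence (3.4) and Jensen's inequality give

$$\int\mathfrak e(G^n)\,d\Pi^n\le4\,\mathcal E(f).\tag{3.5}$$

Moreover, $G^n$ vanishes unless $\sum_iy_i\le R/\theta(1/n)\le Cn^{2/3}$.

Let $\tau_i$ be independent with a smooth density supported in $(1,2)$. For $0<\varepsilon\le1$ put

$$G^{n,\varepsilon}(y)=E\big[G^n\big(((y_i-\varepsilon\tau_i)_+)_{i\in J}\big)\big].$$

This function is in $C_b^\infty(\mathbb R^J)$, and on the orthant it vanishes unless $\sum_iy_i\le Cn$. In each variable, the smoothing operator converges strongly to the identity on $L^2(\delta_0+\lambda n^{-1}dy)$. Also, $\partial_iG^{n,\varepsilon}$ is the smoothing of $1_{\{y_i>0\}}\partial_iG^n$. Consequently, as $\varepsilon\downarrow0$,

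$$G^{n,\varepsilon}\to G^n\text{ in }L^2(\Pi^n),\qquad\int\mathfrak e(G^{n,\varepsilon})\,d\Pi^n\to\int\mathfrak e(G^n)\,d\Pi^n.\tag{3.6}$$

*Step* 2. Let $G=G^{n,\varepsilon}$ and $\Lambda X=(dX(I_i))_{i\in J}$. We claim that $F=\chi(V)\,G\circ\Lambda$ belongs to $\mathcal D$. Replace the indicator of each $I_i$ in $\Lambda$ by trapezoidal functions $\psi$ increasing to it. This gives elements of $\mathcal C$ which converge to $F$ boundedly and a.e. By (3.4),

$$\|\mathrm{pr}_X\psi'\|^2\le2n+\sum_{u<v\text{ in }A(X)}\frac{|\psi(v)-\psi(u)|}{v-u}.$$

By (3.1), the integral of the last sum against $e^{-V}\Pi$ is a constant times

$$\iint_{u<v}\frac{|\psi(v)-\psi(u)|}{(v-u)\,\theta(u)\theta(v)}\,du\,dv .$$

For fixed $n$ this is bounded uniformly in $\psi$, because $\psi$ is supported in $[1/n,1-1/n]$ and $\int|\psi(u+s)-\psi(u)|\,du\le2|s|$. The energies are thus bounded, and the claim follows.

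*Step* 3. We show that, with $C$ independent of $n$ and $\varepsilon$,

$$\mathcal E(F)\le C\Big(1+\int\mathfrak e(G)\,d\Pi^n\Big).\tag{3.7}$$

The derivative $\partial_u(G\circ\Lambda)$ equals $(\partial_iG)\circ\Lambda$ for $u\in I_i$. So cracks in the same cell contribute nothing to (3.4). Let $S_i$ be the sum of $(v-u)^{-1}$ over the cracks $u\in I_i$ and $v\in I_{i+1}$. Then

$$\|DF\|^2\le C\,1_{\{V\le R+1\}}\Big[1+\sum_{(i,j)}(\partial_jG-\partial_iG)^2\Big\{\frac{2n}{j-i}+1_{\{j=i+1\}}S_i\Big\}\Big].$$

The measure $\Pi$ is a product over the cells. In $I_i$, $i\in J$, the configurations with $k_i=k\ge1$ cracks of total width in $dy$ have weight

$$\frac{(\lambda/n)^k\,y^{k-1}}{k!\,(k-1)!}\,dy,$$

and the places of the cracks are uniform and independent. Multiplied by $k$ and summed over $k$, this weight is at most $\lambda n^{-1}e^{\lambda y/n}dy$. For $i,i+1\in J$, the average of $S_i$ over the places is $(2\log2)\,nk_ik_{i+1}$.

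For the two boundary cells we use $1_{\{V\le R+1\}}\le Ce^{-V_\partial}$, where $V_\partial$ is their contribution to $V$. These cells then have bounded total weight, and their cracks have intensity $\lambda\,du/\theta(u)$. The average of $S_1$ is at most

$$Cnk_2\int_{I_1}\log\frac{2-nu}{1-nu}\,\frac{du}{\theta(u)}\le Cnk_2,$$

and $S_{n-1}$ is treated in the same way. Altogether,

$$\mathcal E(F)\le C+C\int\mathfrak e(G)\exp\Big(\frac\lambda n\sum_iy_i\Big)d\Pi^n .$$

The exponential is bounded on the support of $G$, which proves (3.7).

*Step* 4. The same computation shows that the image of $1_{\{V\le R+1\}}\Pi$ under $\Lambda$ is at most $C\Pi^n$ on this support. Letting $\varepsilon\downarrow0$ and using (3.5)–(3.7), we see that the functions $\chi(V)\,G^n\circ\Lambda$ lie in $\mathcal D$ and have bounded energies. For $X\in\Gamma_k$ and large $n$, $G^n(\Lambda X)$ is the average of $f(\cdot,y)$ over a cube of side $1/n$ containing $q$. By Lebesgue's differentiation theorem it tends to $f(X)$ a.e. Hence $f\in\mathcal D$. □

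We turn to the particle system.

LEMMA 3.3. *The image of $e^{-V}\mu_N$ under $(X^N,\bar X^N)$ converges weakly on $\mathbb H\times\Gamma$ to the image of $e^{-V}\Pi$ under $X\mapsto(X,X)$.*

PROOF. The measure $e^{-V}\mu_N$ is a product. The closed part of its $i$th factor has mass $1+o(1/N)$, uniformly in $i$, since $\int_{g\le b}|g-a|\,d\nu\to0$. The cracked part is $(1+o(1))\lambda N^{-1}e^{-\theta(u_i)z}dz$. The masses of the cracked parts tend to $0$ uniformly, and their sum tends to $\lambda\int du/\theta$. So the total mass converges to that of $e^{-V}\Pi$. After normalization, the cracks converge to the Poisson process of intensity $\lambda e^{-\theta(u)z}du\,dz$, whose law is the normalized $e^{-V}\Pi$. Finally, $X^N-\bar X^N\to0$ in probability by (2.2). □

A *test function* is a bounded continuous function of $(X^N,\bar X^N)\in\mathbb H\times\Gamma$ which vanishes where $V$ is large. By (2.2), it does not matter at which of the two profiles $V$ is evaluated. We say that $f_N\in L^2(\mu_N)$ converges *weakly* to $f\in L^2(\Pi)$ if the norms are bounded and $\int f_N\Psi\,d\mu_N\to\int f\Psi\,d\Pi$ for all test functions $\Psi$. The convergence is *strong* if the norms converge as well. The same terms apply to $\mathbb H$-valued functions.

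By Lemma 3.3 and the density of test functions, the usual Hilbert space facts hold; see [14]. Bounded sequences have weakly convergent subsequences, and norms are weakly lower semicontinuous. The inner product of a weakly and a strongly convergent sequence converges. Sums, and multiplication by a bounded continuous function, preserve strong convergence.

LEMMA 3.4. *If $f_N\to f$ weakly and $\mathcal E_N(f_N)$ is bounded, then $f\in\mathcal W$ and $\mathcal E(f)\le\liminf\mathcal E_N(f_N)$.*

PROOF. We may assume that $\nabla f_N$ converges weakly to some $\Theta$. Take $\Psi,\psi,\chi$ as in (3.3). Apply (2.3) to $f_N\,\chi(z_i)\Psi(\bar X^N-z_ie_{u_i})$, multiply by $\psi(u_i)$ and sum over $i$. This gives

$$\begin{aligned}&\int\sum_{i:\,g_i>b}\psi(u_i)\Psi(\bar X^N-z_ie_{u_i})\{\chi(z_i)\langle\nabla f_N,e_{u_i}\rangle+\chi'(z_i)f_N\}\,d\mu_N\\&\quad+\chi(0)\int\Psi(\bar X^N)\sum_{i:\,g_i\le b}\psi(u_i)\Big\{\frac{\lambda_N}Nf_N+\sigma(g_i)\partial_{y_i}f_N\Big\}d\mu_N=0.\end{aligned}$$

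The first line pairs $\nabla f_N$ and $f_N$ with test functions. On the support of $\Psi$ the number of cracks is bounded, so the coefficient of $f_N$ in the second line tends uniformly to $\lambda\int\psi\,du$.

Given $\bar X^N$, the closed bonds are independent. By Lemma 2.1, the sum of $\sigma(g_i)$ over them has conditional first and second moments $O(N/Z)=O(1/N)$. Since $|\partial_{y_i}f_N|\le\|\nabla f_N\|$, the term containing $\sigma$ tends to zero. Thus (3.3) holds with $Df=\mathrm{pr}_X\Theta$, and lower semicontinuity of the norm gives the inequality. □

For the upper bound we cannot use $F\in\mathcal C$ itself, because $\mathcal E_N(F)$ involves the whole gradient rather than its projection. We correct $F$ by the map

$$T_\delta X=\mathrm{Proj}_K(X-\delta\xi),\qquad\delta>0,$$

where $\mathrm{Proj}_K$ is the metric projection onto $K$. This is the sticky particle flow with velocity $-\xi$. We use the classical fact that the primitive of $\mathrm{Proj}_KY$ is the greatest convex minorant of the primitive of $Y$; see [15].

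LEMMA 3.5. *For $F\in\mathcal C$, the function $F\circ T_\delta$ is a Lipschitz test function, and*

$$\limsup_{N\to\infty}\mathcal E_N(F\circ T_\delta)\le\frac12\int\|\mathrm{pr}_X(\nabla F)(T_\delta X)\|^2d\Pi .$$

*As $\delta\downarrow0$, the right-hand side tends to $\mathcal E(F)$, and $F\circ T_\delta\to F$ in $L^2(\Pi)$.*

PROOF. The map $T_\delta$ is 1-Lipschitz, and $\|T_\delta X-X\|\le\delta\|\xi\|$ on $K$. Since $\xi\in K$, we have $V(T_\delta X)\ge V(X)-\delta\|\xi\|^2$ on $\mathbb H$. These facts prove everything except the displayed inequality.

The primitive of $X-\delta\xi$ is $\int_0^uX+\delta\theta(u)$. It is strictly concave on any open interval where $X$ is constant, so it does not touch its convex minorant there. The minorant is affine away from the contact points. This has two consequences.

First, on $\mathbb H_N$ the map $T_\delta$ is a shift followed by the projection onto the polyhedral cone $K\cap\mathbb H_N$. Its derivative is therefore $\mathrm{pr}_{T_\delta X}$ almost everywhere, and

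$$\nabla(F\circ T_\delta)(X)=\mathrm{pr}_{T_\delta X}(\nabla F)(T_\delta X).$$

Second, let $X^N\in\mathbb H_N$ converge to $X\in\Gamma$. The primitives and their minorants converge uniformly, so the cracks of $T_\delta X^N$ accumulate only in $A(X)\cup\{0,1\}$. For $h\in\mathbb H$, every weak limit point of $\mathrm{pr}_{T_\delta X^N}h$ is then constant on the rods of $X$. Since $\|\mathrm{pr}_{T_\delta X^N}h\|^2=\langle\mathrm{pr}_{T_\delta X^N}h,h\rangle$, it follows that

$$\limsup_{N\to\infty}\|\mathrm{pr}_{T_\delta X^N}h\|\le\|\mathrm{pr}_Xh\| .$$

The functions $e^V\|\nabla(F\circ T_\delta)\|^2$ are uniformly bounded. Lemma 3.3, Skorokhod's representation and Fatou's lemma now give the inequality. □

PROPOSITION 3.6. *If $\varphi_N\to\varphi$ strongly, then $P_t^N\varphi_N\to P_t\varphi$ strongly for every $t\geq0$.*

PROOF. Let $L_N$ and $L$ be the generators. The function $v_N=(1-L_N)^{-1}\varphi_N$ minimizes

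$$\mathcal J_N(v)=\mathcal E_N(v)+\int(v^2-2v\varphi_N)\,d\mu_N .$$

Define $\mathcal J$ on $\mathcal W$ in the same way, and let $v$ be the weak limit of a subsequence of $v_N$. Comparing $v_N$ with $F\circ T_\delta$ and using Lemmas 3.4 and 3.5, we get

$$\mathcal J(v)\le\liminf\mathcal J_N(v_N)\le\limsup\mathcal J_N(v_N)\le\inf_{F\in\mathcal C}\mathcal J(F).$$

By Proposition 3.2 the infimum is $\min_{\mathcal W}\mathcal J$. Hence $v=(1-L)^{-1}\varphi$ and equality holds throughout. This forces the norms of $v_N$ to converge, so the resolvents preserve strong convergence. To conclude, approximate $e^{-tx}$ uniformly on $[0,\infty)$ by polynomials in $(1+x)^{-1}$. □

LEMMA 3.7. *If the law of $X_0^N$ is at most $C\mu_N^1$, then $X^N$ is tight in $C([0,T],\mathbb H)$.*

PROOF. By Section 2.2, the law of $X^N$ has a density bounded in $L^2$ with respect to the stationary confined process with $\gamma=1$. So it is enough to treat the latter. By the Lyons–Zheng decomposition ([3], Section 5.7), the increment of a 1-Lipschitz function $F$ along this process is half the sum of a forward and a backward martingale increment. Both martingales have quadratic variation growing at rate at most $1$. Thus

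$$E|F(X_t^N)-F(X_s^N)|^4\le C|t-s|^2 .$$

Apply this to the coordinates in an orthonormal basis of $\mathbb H$, and to the distance $d_m$ from the span of the first $m$ basis vectors. The coordinates are tight. The processes $d_m(X_t^N)$ have a modulus of continuity in probability which is uniform in $m$ and $N$. By Lemma 3.3 and stationarity, $d_m(X_t^N)\to0$ in probability as $m\to\infty$, uniformly in $N$. Hence the same holds for $\sup_{t\le T}d_m(X^N_t)$, and tightness follows. □

PROOF OF THEOREM 3.1. *Step* 1. Put $f_N^R=(f_N\wedge R)1_{\{V\le R\}}$. By Condition A, $\|f_N-f_N^R\|_{L^1(\mu_N)}\to0$ as $R\to\infty$, uniformly in $N$. Lemma 3.7 therefore gives tightness. Along a subsequence, $f_N^R$ converges weakly to some $f^R$ for every integer $R$. The measures $f^R\Pi$ converge in total variation to the law of $X_0$, which is thus of the form $f_0\Pi$.

For test functions $F_j$ on $\mathbb H$ and $t_1<\dots<t_m$,

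$$E\prod_jF_j(X^N_{t_j})=\int f_N\,P^N_{t_1}\big(F_1P^N_{t_2-t_1}(F_2\cdots)\big)\,d\mu_N .$$

Replace $f_N$ by $f_N^R$, apply Proposition 3.6 repeatedly, and let $R\to\infty$. The limit is the same expression with $f_0$, $P_t$ and $\Pi$. This identifies the limit process and shows that its marginals are absolutely continuous with respect to $\Pi$.

*Step* 2. We compute $L$ on $\mathcal C$. For $u\in(0,1)$, let $q_-<u<q_+$ be the nearest points of $A(X)\cup\{0,1\}$ other than $u$. Let $J_u(X,h)$ be the mean of $h$ over $(u,q_+)$ minus its mean over $(q_-,u)$. Then $J_u(X+ye_u,h)=J_u(X,h)$ and

$$\mathrm{pr}_Xh=\sum_{u\in A(X)}J_u(X,h)e_u,\qquad\int_0^1J_u(X,h)\,du=\langle\ell_X,h\rangle .$$

The second formula follows from Fubini's theorem on each rod. For $F,f\in\mathcal C$, we use (3.1) and integrate by parts in $y$:

$$\begin{aligned}2\mathcal E(F,f)&=\lambda\int d\Pi\int_0^1du\int_0^\infty J_u\big(X,\nabla F(X+ye_u)\big)\,\partial_y\{f(X+ye_u)\}\,dy\\&=-\int f\Big\{\lambda\langle\ell_X,\nabla F\rangle+\sum_{u\in A(X)}J_u(X,\nabla^2F\,e_u)\Big\}d\Pi .\end{aligned}$$

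All integrals converge absolutely. Indeed, $\int J_u(X,h)^2du\le16\|h\|^2$ by Hardy's inequality, each $y$-derivative brings a factor $O(\|e_u\|)$, the range of $y$ is $O(1/\theta(u))$, and $\|e_u\|/\theta(u)$ is square integrable. Therefore

$$LF=\frac12\mathrm{tr}(\mathrm{pr}_X\nabla^2F)+\frac\lambda2\langle\ell_X,\nabla F\rangle,$$

and $F(X_t)-\int_0^tLF(X_s)\,ds$ is a martingale. Choosing $F$ locally equal to $\langle X,h\rangle$ and to $\langle X,h\rangle^2$, and stopping, we obtain the last assertion. □

Let $\eta_t$ be the Brownian motion of the center of mass, and let $\varrho_t$ be the image of Lebesgue measure on $(0,1)$ under $X_t+\eta_t$. This is the distribution of mass when each rod is contracted to a point. It solves the corrected Dean–Kawasaki equation of [12, 13].

COROLLARY 3.8. *For $\varphi\in C_c^\infty(\mathbb R)$, the process*

$$\varrho_t(\varphi)-\frac12\int_0^t\sum_{x\in\operatorname{supp}\varrho_s}\varphi''(x)\,ds$$

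*is a local martingale with quadratic variation $\int_0^t\varrho_s(\varphi'^2)\,ds$.*

PROOF. Apply Itô's formula to $\int\varphi(\pi_nX_t+\eta_t)\,du$, where $\pi_n$ averages over cells of length $1/n$, and let $n\to\infty$. The drift tends to $\frac\lambda2\langle\ell_X,\varphi'(X+\eta)\rangle$, which vanishes because $\ell_X$ has mean zero on each rod. The second-order term tends to the stated sum and is dominated by $C(1+\#A(X_s))$. This bound is a.s. integrable in $s$. To see this, we may assume that $f_0$ is bounded and use $\int_{V\le R}\#A\,d\Pi<\infty$. The rate of the quadratic variation tends to $\|\varphi'(X+\eta)\|^2$. □

REMARK 3.1. Theorem 3.1 extends to bounded smooth potentials, as in [5], if the core is high enough. Suppose that (ii) and (iii) of Assumption I hold on $[r_0,\infty)$, where $b/2<r_0<a$ and $U(r_0)>|U(a)|$, and that the initial gaps exceed $r_0$. Modify $U$ below $r_0$ so that Assumption I holds. The two systems agree until some gap reaches $r_0$.

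Choose $r_1\in(r_0,a)$ with $U(r_1)>|U(a)|$. Let $F=\max_i\chi(g_i)$, where $\chi$ is a cutoff equal to $1$ below $r_0$ and to $0$ above $r_1$. For the stationary confined process, the maximal inequality of [11] gives

$$P\Big(\sup_{t\le T}F(X^N_t)\ge1\Big)^2\le C_T\int(F^2+\|\nabla F\|^2)\,d\mu_N^1\le CN^4Z^{-1}e^{-\beta U(r_1)}\to0 .$$

This carries over to our process as in Lemma 3.7 and Step 1 of the proof of the theorem.

**4. Melting above the critical temperature.** We now assume $\beta\to\infty$ and

$$M:=\sqrt{\lambda_N}\to\infty .$$

No other relation between $\beta$ and $N$ is imposed. The number of cracks will be of order $M$. We observe $X^N_{t/M}$, which corresponds to the microscopic time $N^2\sqrt Z\,t$.

Let $K_*$ be the set of $X\in K\cap C^1(0,1)$ such that $X'>0$ and the *pressure* $p_X=(X')^{-1/2}$ belongs to $H_0^1$. By a solution of

$$\partial_tY=-\frac12\,\partial_u(\partial_uY)^{-1/2}\tag{4.1}$$

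we mean a curve $Y\in H^1_{\rm loc}([0,\infty);\mathbb H)$ with $Y_t\in K_*$ and $\partial_tY_t=-p_{Y_t}'/2$ for a.e. $t$. By (2.1), for $X,\tilde X\in K_*$,

$$\langle X-\tilde X,p_X'-p_{\tilde X}'\rangle=-\int(p_X-p_{\tilde X})(p_X^{-2}-p_{\tilde X}^{-2})\,du\ge0.\tag{4.2}$$

A solution is therefore determined by its initial value.

CONDITION B. (i) $E\|X_0^N-Y_0\|^2\to0$ for some deterministic $Y_0\in K$.

(ii) $X_0^N$ has a density $f_N$ with respect to $\mu_N$, and $E\log f_N(X_0^N)\le CM$.

A thermal chain satisfies this with $Y_0=0$. Every $Y_0\in K$ can occur. Indeed, approximate it by step functions with a slowly growing number of cracks, and spread the place and the width of each crack over intervals of length $1/M$. Each crack then contributes $O(1)$ to $\log f_N$.

THEOREM 4.1. *Under Condition B, equation* (4.1) *has a unique solution $Y$ starting from $Y_0$, and for every $t\ge0$,*

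$$\|X^N_{t/M}-Y_t\|_{L^1}\to0\qquad\text{in probability.}$$

*If the initial center of mass is $0$, the empirical measure of the points $x_i(N^2\sqrt Z\,t)/N$ converges weakly, in probability, to $\rho(t,x)\,dx$. Here $\rho(t,\cdot)$ is the density of the image of Lebesgue measure under $u\mapsto a(u-\frac12)+Y_t(u)$, and $\rho$ is a weak solution of* (1.5).

The proof introduces a microscopic pressure $p$. Lemma 2.1 yields two relations between $p$ and the density $\mathfrak n$ of cracks, namely $p\,\mathfrak n=1$ and $p\,X'=\mathfrak n$. Eliminating $\mathfrak n$ gives $p=(X')^{-1/2}$. This replaces the usual one-block and two-block estimates.

We may assume that each $f_N$ is bounded, since conditioning on $\{f_N\le R_N\}$ with $R_N$ large preserves Condition B and changes the law by $o(1)$. Let $f_t=P^N_{t/M}f_N$, which is in $\mathcal D_N$ for $t>0$, and write $E_t$ for integration against $f_t\mu_N$. Define the random function

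$$p=-M^{-1}\widehat{\nabla\log f_t}\in H_0^1,$$

so that $\partial_{y_i}f_t=-Mp(u_i)f_t$. Fix $T>0$.

LEMMA 4.2. *Uniformly in $t\le T$,*

$$E_t\#\{i:g_i>b\}\le CM,\qquad E_t\sum_{i:\,g_i\le b}\sigma(g_i)=o(M),\qquad E_t\sum_i|g_i\wedge b-a|=o(N).\tag{4.3}$$

*Moreover, $\int_0^TE_t\|p'\|^2dt\le C$ and $E_t\|X^N\|^2\le C$. For bounded Lipschitz $F$,*

$$E_tF-E_0F=-\frac12\int_0^tE_s\langle\nabla F,p'\rangle\,ds.\tag{4.4}$$

PROOF. We have $M|y_i-z_i|\le bM/N$ and $M/N=Z^{-1/2}\to0$. The cracked part of $\nu$ is $M^2N^{-1}dz$, and $\sum_i1/\theta(u_i)\le CN$. It follows that $|\log\mathcal Z_N^\gamma|\le CM$ for $\gamma=M/2$ and $\gamma=M$, and that the $i$th marginal of $\mu_N^M$ is at most $Ce^{-M\theta(u_i)z}\nu$.

The relative entropy of $f_t\mu_N$ with respect to $\mu_N^M$ is at most $CM$ at $t=0$, by Condition B. By the Girsanov bound of Section 2.2, with $\gamma=M$ and time $T/M$, it is at most $CM$ for all $t\le T$. For $0\le G\le1$ and $\kappa>0$, the entropy inequality thus gives

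$$\kappa\,E_t\sum_iG(g_i)\le CM+Ce^\kappa\sum_i\int G\,e^{-M\theta(u_i)z}\,d\nu .$$

For $G=1_{\{g>b\}}$ the last sum is $O(M)$, and for $G=|g\wedge b-a|/b$ it is $o(N)$. In these two cases take $\kappa=1$. For $G=\sigma1_{\{g\le b\}}$ it is $O(M/\sqrt Z)$ by Lemma 2.1, and we take $e^\kappa=\sqrt Z$. This proves (4.3).

The entropy inequality applied to $MV/2$ gives $E_tV\le C$. Since relative entropy is nonnegative, $E_T\log f_T\ge-ME_TV-\log\mathcal Z^M_N\ge-CM$. The entropy dissipation inequality for the reversible diffusion now reads

$$\frac M2\int_0^TE_t\|p'\|^2dt\le E_0\log f_0-E_T\log f_T\le CM .$$

For $F$ with bounded support, (4.4) is the weak form of the equation for $f_t$. The general case follows by a cutoff. Taking $F=\|X\|^2\wedge R$ and using Schwarz's inequality, we obtain the bound on $E_t\|X^N\|^2$. □

Put $\mathfrak n=M^{-1}\sum_i\sigma(g_i)\delta_{u_i}$. Let $Q^N$ be the law of $(t,\bar X^N,\mathfrak n,p)$, where $t$ is uniform on $[0,T]$ and the configuration has law $f_t\mu_N$. Monotone functions bounded in $L^2$ are relatively compact in $L^1$, and bounded subsets of $H_0^1$ are relatively compact in $C([0,1])$. By Lemma 4.2, $Q^N$ is therefore tight in

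$$[0,T]\times L^1\times\mathcal M([0,1])\times C([0,1]),$$

where $\mathcal M$ denotes the finite measures with the weak topology. Let $Q$ be a limit point, with coordinates $(t,X,\mathfrak n,p)$. By lower semicontinuity, $E^Q\|p'\|^2\le C$ and $E^Q[\|X\|^2\mid t]\le C$.

PROPOSITION 4.3. *Under $Q$, almost surely $X\in K_*$ and $E^Q[p\mid t,X]=p_X$.*

PROOF. *Step* 1. Let $h_k=\sqrt2\cos k\pi u$, $k\ge1$, an orthonormal basis of $\mathbb H$. Take $\psi\in C_c(0,1)$ and

$$\Psi=\Phi\big(t,\langle\bar X^N,h_1\rangle,\dots,\langle\bar X^N,h_m\rangle,\mathfrak n(1),\mathfrak n(\psi_1),\dots,\mathfrak n(\psi_m)\big),$$

with $\Phi\in C_c^\infty$ and $\psi_j\in C([0,1])$. Let $\Psi^i$ be the same function with the $i$th term removed from $\mathfrak n$. Then

$$|\Psi^i-\Psi|\le C/M,\qquad|\partial_{y_i}\Psi^i|\le C .$$

Since $\hat h_1$ is a multiple of $\sin\pi u$, all these functions vanish unless $\mathfrak n(1)+\sum_jz_j\sin\pi u_j\le C$. In particular, $\int|\psi|\,d\bar X^N\le C$ on their supports.

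Applying Lemma 2.1 to $f_t\Psi^i$, we get

$$\begin{aligned}ME_t[p(u_i)\sigma(g_i)\Psi^i]&=E_t\big[M^2N^{-1}1_{\{g_i\le b\}}\Psi^i+\sigma(g_i)\partial_{y_i}\Psi^i\big],\\ME_t[p(u_i)z_i\Psi^i]&=E_t\big[1_{\{g_i>b\}}\Psi^i+z_i\partial_{y_i}\Psi^i\big].\end{aligned}$$

Multiply the first line by $\psi(u_i)/M^2$ and the second by $\psi(u_i)/M$, and sum over $i$. Dropping the derivative terms and replacing $\Psi^i$ by $\Psi$ costs $O(M^{-1}(1+E_t\|p\|_\infty))$. By (4.3), up to errors tending to $0$ in mean,

$$\frac1N\sum_{g_i\le b}\psi(u_i)=\int\psi\,du,\qquad\frac1M\sum_{g_i>b}\psi(u_i)=\mathfrak n(\psi).$$

The remaining integrands are continuous functions of $(t,\bar X^N,\mathfrak n,p)$ bounded by $C(1+\|p\|_\infty)$, so they are uniformly integrable. Integrating in $t$ and passing to the limit, we obtain

$$E^Q[\Psi\,\mathfrak n(\psi p)]=E^Q[\Psi]\int\psi\,du,\qquad E^Q\Big[\Psi\int\psi p\,dX\Big]=E^Q[\Psi\,\mathfrak n(\psi)].$$

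*Step* 2. Set $\bar p=E^Q[p\mid t,X,\mathfrak n]\in H_0^1$. Since $\Psi$ and $\psi$ are arbitrary, almost surely

$$\bar p\,\mathfrak n=du,\qquad\bar p\,dX=\mathfrak n$$

as measures on $(0,1)$. Hence $\bar p>0$ Lebesgue-a.e. and $\bar p^2dX=du$. If $\bar p(u_0)=0$ at an interior point, then $\bar p(u)^2\le\|\bar p'\|^2|u-u_0|$, and $dX$ would have infinite mass near $u_0$. This is impossible. So $\bar p>0$ on $(0,1)$ and $X'=\bar p^{-2}$, which means that $X\in K_*$ and $\bar p=p_X$. □

PROOF OF THEOREM 4.1. Let $Q_t$ be the conditional law of $X$ given $t$ under $Q$. Take $F(X)=\varphi(\langle X,h_k\rangle)$ with $\varphi\in C_b^2$. The quantity $\langle h_k,p'\rangle=-\int h_k'p\,du$ is continuous in $p\in C([0,1])$, and $X^N-\bar X^N\to0$ in mean by (2.2) and (4.3). Hence (4.4) and Proposition 4.3 give, along the subsequence and for every $t\le T$,

$$\lim_{N\to\infty}E_tF=F(Y_0)-\frac12\int_0^t\!\!\int\langle\nabla F,p_X'\rangle\,dQ_s\,ds.\tag{4.5}$$

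The left-hand side equals $\int F\,dQ_t$ for a.e. $t$. By the moment bounds on $Q$, the resulting identity extends to $\varphi(x)=x$ and $\varphi(x)=x^2$.

The first choice shows that, for a.e. $t$, the mean of $Q_t$ is

$$Y_t:=Y_0-\frac12\int_0^t\!\!\int p_X'\,dQ_s\,ds .$$

The second choice, summed over $k$, then gives

$$\int\|X-Y_t\|^2dQ_t=-\frac12\int_0^t\!\!\iint\langle X-\tilde X,p_X'-p_{\tilde X}'\rangle\,dQ_s(X)\,dQ_s(\tilde X)\,ds .$$

The right-hand side is nonpositive by (4.2). Thus $Q_t=\delta_{Y_t}$ for a.e. $t$, and $Y$ solves (4.1). By uniqueness, $Y$ depends neither on the subsequence nor on $T$.

The right-hand side of (4.5) is now $F(Y_t)$ for every $t$. So each coordinate of $X^N_{t/M}$ converges in probability to that of $Y_t$. Since $\bar X^N_{t/M}$ is tight in $L^1$, the first assertion follows.

The variance of the center of mass is $t/M\to0$. Hence the empirical measure converges to the image of Lebesgue measure under $x(t,u)=a(u-\frac12)+Y_t(u)$. With $p=p_{Y_t}$, its density satisfies $1/\rho=\partial_ux=a+p^{-2}$, that is, $p=\sqrt{\rho/(1-a\rho)}$. For $\varphi\in C_c^\infty(\mathbb R)$ and a.e. $t$,

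$$\frac d{dt}\int\varphi\rho\,dx=-\frac12\int\varphi'(x)\,p'\,du=\frac12\int\varphi''(x)\,p\,\partial_ux\,du=\frac12\int\varphi''\sqrt{\frac{\rho}{1-a\rho}}\,dx .$$

This is the weak form of (1.5). □

For a single chain the solution is explicit. It is the Barenblatt solution of the fast diffusion equation with exponent $1/2$, written in the mass coordinate.

COROLLARY 4.4. *Let $c=(3\pi^2/8)^{1/3}$, and let $B$ be the inverse of the distribution function of the probability density $(c+\frac23w^2)^{-2}$, $w\in\mathbb R$. If the system starts from a thermal chain, then $X^N_{t/M}\to t^{2/3}B$ in $L^1$, in probability, for every $t\ge0$.*

PROOF. We have $B\in K$ and $B'=(c+\frac23B^2)^2$. The pressure of $Y_t=t^{2/3}B$ is therefore $p=t^{-1/3}(c+\frac23B^2)^{-1}$. It vanishes at both ends and satisfies $p'=-\frac43t^{-1/3}B\in L^2$. Thus $\partial_tY=-p'/2$, and $\|\partial_tY\|^2$ is integrable at $t=0$. So $Y$ is the solution of (4.1) with $Y_0=0$, and Theorem 4.1 applies. □
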